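\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,mathtools}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}
\mainmatter

\title{On the Cost of Proving Approximate Trace Equivalence by Approximate Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Cost of Proving Trace Equivalence by Bisimulation}
\institute{}
\maketitle

\begin{abstract}
Approximate bisimulation bounds the total variation distance between the traces of two labelled Markov chains. The bound depends on how the chains are presented, and may improve when they are replaced by trace equivalent ones. This work determines how large the replacements must be. For $n$ states and horizon $k$, presentations with $k^{O(n)}$ states bring the bisimilarity distance within any fixed $\delta$ of the trace distance. The main result is that this is optimal once $k$ exceeds a fixed polynomial in $n$: there are chains at trace distance at most $\delta$ whose bisimilarity distance is at least $1-\delta$ in every presentation with fewer than $k^{\Omega(n)}$ states. The bound is unconditional, and extends to all arguments that compare the laws of hidden paths. A second lower bound, of $2^{\Omega(n)}$, covers proofs that alternate bisimulation and trace equivalence any number of times. Such proofs can fail to give any useful bound even when the true distance is exponentially small.
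\end{abstract}

\section{Introduction}

To verify a probabilistic model through a simpler one, one needs to know that the two give similar probabilities to the properties of interest. For linear-time properties the relevant quantity is the total variation distance between the distributions of traces. This is a sum over exponentially many traces, so it is usually bounded by a local argument: states of the two models are paired, and their transitions are matched up to a small error. Both $\varepsilon$-bisimulation \cite{DLT08} and the bisimilarity distance \cite{DGJP04,CBW12} work in this way.

Bian and Abate \cite{BA17} proved that $\varepsilon$-bisimilar states of a labelled Markov chain (LMC) have trace distance at most $1-(1-\varepsilon)^k$ over $k$ steps. They also noted that the converse fails, since states with the same traces can branch differently. Their counterexample has an easy repair. Exact trace equivalence is decidable in polynomial time by linear algebra (see \cite{K18}), so one may first replace each model by a trace equivalent one, and only then look for a bisimulation. The substantial question is whether this repair always works, and what it costs.

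In this paper we answer both parts. The repair always works: for $n$ states and fixed accuracy $\delta$, replacements with $k^{O(n)}$ states suffice (Theorem~\ref{thm:upper}). Our main result is a matching lower bound of $k^{\Omega(n)}$, valid for $k\ge n^{12}$ (Theorem~\ref{thm:lower}). It holds even for the modest task of proving a bound below $1-\delta$ when the true distance is at most $\delta$. The example has two labels, and one of the two models is a fair coin. Nothing is assumed about the form of the replacements, or about the effort needed to find them.

Two natural strengthenings of the method also have exponential cost. One may pass through many intermediate models and add up the errors. This still requires $2^{\Omega(n)}$ states, already at a horizon of order $n^2$ (Theorem~\ref{thm:multi}), and can miss an exponentially small distance altogether (Theorem~\ref{thm:case}). One may also compare hidden paths by relative entropy or Hellinger distance instead of coupling them. For large $n$ this still requires $k^{\Omega(n)}$ states (Theorem~\ref{thm:paths}).

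\smallskip
\noindent\textbf{Related Work. }
Earlier work falls into three groups. The first relates branching and linear distances. \cite{CBW12} characterises the bisimilarity distance by couplings and shows that it dominates the trace distance. \cite{BBLM19} gives bisimilarity-like distances with growing lookahead that converge to the trace distance, and \cite{CK14} gives convergent bounds based on equivalent subdistributions. We are not aware of an earlier lower bound that holds for all trace equivalent presentations. The closest in spirit is \cite{KR01}, which shows that Markovian couplings cannot prove rapid mixing of a particular chain.

The second group computes the trace distance. \cite{K18} shows that high-precision approximation is \#P-hard, whereas sampling gives a polynomial-time additive estimate for acyclic chains. Deterministic approximation schemes are known for observable Markov chains \cite{FLL24} and for mixtures of a fixed number of them \cite{F26}. \cite{BCFM26} gives a randomised scheme for structured probabilistic circuits. Our upper bound uses a discretisation related to those in \cite{FLL24,F26}, in the form of the belief-grid interpolation of \cite{L91}. Our lower bounds apply at polynomial horizons, where sampling is efficient, so they are not a consequence of computational hardness.

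The third group supplies ideas for the lower bounds. That an inner product cannot concentrate on a large product set underlies the Gap-Hamming bound of \cite{CR12}. Charging memory separately to logarithmically many time scales is an idea from the coin problem \cite{BGW20}. We adapt it to hidden states, which may depend on the future as well as the past. Theorem~\ref{thm:multi} uses Beckner's complex hypercontractive inequality \cite{B75}, which \cite{CLWW26} also applies at imaginary noise, to obtain Fourier inequalities. Theorem~\ref{thm:case} uses the parity construction of \cite{SV03}.

\smallskip
\noindent\textbf{Structure of this article. }
Section~\ref{sec:prelim} recalls the model and the distances. Section~\ref{sec:upto} introduces presentations. Section~\ref{sec:main} contains the matching upper and lower bounds. Section~\ref{sec:multi} treats proofs in several steps, and Section~\ref{sec:case} a case with exponentially small distance. Section~\ref{sec:other} deals with hidden paths. The longer proofs are in the Appendix.

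\section{Preliminaries}\label{sec:prelim}

\subsection{Labelled Markov Chains}

\begin{definition}[LMC]
An LMC is a triple $(S,\tau,L)$, where $S$ is a finite set of states, $\tau(s,\cdot)$ is a probability distribution on $S$ for each $s\in S$, and $L:S\to\mathcal O$ maps states to a finite set of labels.
\end{definition}
Transition probabilities may be arbitrary real numbers. States of different LMCs are compared in their disjoint union.

\begin{definition}[Trace distance]
Let $P_k(s,\cdot)$ be the distribution on $\mathcal O^{k+1}$ of the labels seen at times $0,\dots,k$ when starting from $s$. The trace distance at horizon $k$ is
\[
d_k(s,t)=\tfrac12\sum_{w\in\mathcal O^{k+1}}|P_k(s,w)-P_k(t,w)|.
\]
\end{definition}

\subsection{Approximate Bisimulation and the Bisimilarity Distance}

\begin{definition}[$\varepsilon$-bisimulation \cite{DLT08,BA17}]
A symmetric relation $\mathcal R$ on $S$ is an $\varepsilon$-bisimulation if every $(s,t)\in\mathcal R$ satisfies $L(s)=L(t)$ and $\tau(t,\mathcal R(T))\ge\tau(s,T)-\varepsilon$ for all $T\subseteq S$. Related states are called $\varepsilon$-bisimilar.
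\end{definition}

\begin{definition}[Bisimilarity distance]
If $L(s)\ne L(t)$, let $b_k(s,t)=1$ for all $k$. Otherwise let $b_0(s,t)=0$ and
\[
b_{k+1}(s,t)=\min_\omega\sum_{s',t'}\omega(s',t')\,b_k(s',t'),
\]
where $\omega$ ranges over the couplings of $\tau(s,\cdot)$ and $\tau(t,\cdot)$.
\end{definition}
The sequence $b_k$ increases to the undiscounted bisimilarity distance of \cite{DGJP04,CBW12}, so lower bounds on $b_k$ apply to that distance. By the next lemma they also apply to the bound of \cite{BA17}.

\begin{lemma}\label{lem:eps}
If $s,t$ are $\varepsilon$-bisimilar, then $b_k(s,t)\le1-(1-\varepsilon)^k$.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, for each $(s,t)\in\mathcal R$ some coupling of $\tau(s,\cdot)$ and $\tau(t,\cdot)$ gives $\mathcal R$ mass at least $\min_T[1-\tau(s,T)+\tau(t,\mathcal R(T))]\ge1-\varepsilon$. The claim follows by induction on $k$. \qed
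\end{proof}

\section{Bisimulation up to Trace Equivalence}\label{sec:upto}

The trace distance depends only on the distributions of traces, while $b_k$ depends on the chain that generates them. We now allow this chain to be chosen freely.

\begin{definition}[Presentation]
A presentation of $(s_1,s_2)$ at horizon $k$ is a pair of states $(t_1,t_2)$ of any LMC such that $d_k(s_1,t_1)=d_k(s_2,t_2)=0$. Its size is the number of states of that LMC.
\end{definition}

The lower bounds use just one property of a small presentation: it splits the two distributions into pieces that can be generated with little memory.

\begin{definition}[Width]
A function $F$ on $\mathcal O^{k+1}$ has width $K$ if
\[
F(\alpha_0\cdots\alpha_k)=u\,M_0(\alpha_0)\cdots M_k(\alpha_k)\,v
\]
for entrywise non-negative $K\times K$ matrices $M_j(\alpha)$ and non-negative vectors $u,v$. Its mass is $|F|=\sum_wF(w)$.
\end{definition}
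Width is preserved by scaling, by restricting the labels allowed at each time, and by summing out the last labels.

\begin{lemma}\label{lem:split}
Let $t_1,t_2$ be states of an LMC with $K$ states. There are functions $F_0,F_1,F_2$ of width $2K^2$ such that
\[
P_k(t_1,\cdot)=F_0+F_1,\quad P_k(t_2,\cdot)=F_0+F_2,\quad |F_1|=|F_2|=b_k(t_1,t_2).
\]
Only their initial vectors $u$ depend on $(t_1,t_2)$.
\end{lemma}
\begin{proof}
Run two copies of the chain from $t_1$ and $t_2$. When $j$ steps remain and the current labels agree, use a coupling that attains the minimum defining $b_j$. When they disagree, move independently. The traces then differ with probability $b_k(t_1,t_2)$. Let $F_0(w)$ be the probability that both traces equal $w$. For $i=1,2$, let $F_i(w)$ be the probability that they differ and the $i$-th is $w$. These functions are computed by matrices indexed by the current pair of states and a bit recording whether a difference has occurred. \qed
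\end{proof}
In particular, $d_k(s_1,s_2)\le b_k(t_1,t_2)$ for every presentation.

\section{Approximate Trace Equivalence induces $\varepsilon$-Bisimulation on $k^{\Theta(n)}$ States}\label{sec:main}

We first show that the last inequality can be made as tight as desired.

\begin{theorem}\label{thm:upper}
Consider an LMC with $n$ states, at most $r$ of which share any one label. Let $L(s_1)=L(s_2)$, $k\ge1$ and $\delta\in(0,1]$. Then $(s_1,s_2)$ has a presentation $(t_1,t_2)$ at horizon $k$, of size at most $n(11k/\delta)^{2r}$, with the following property. For some $\varepsilon\le d_k(s_1,s_2)+\delta$, the states $t_1,t_2$ are $\varepsilon$-bisimilar and $b_j(t_1,t_2)\le\varepsilon$ for all $j$.
\end{theorem}
\begin{proof}[Sketch]
The new state is an observer's joint belief about the current state and about which of $s_1,s_2$ was the initial one. It is rounded to a grid at random and without bias, so the distributions of traces are preserved exactly. The final belief determines the part of the run that the two models share. The full proof is in Appendix~\ref{app:upper}. \qed
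\end{proof}

The size is polynomial when $r$ is bounded, and $k^{O(n)}$ in general for fixed $\delta$ and $k\ge2$. We now show that the latter cannot be improved. The example emits fair signs, but occasionally stores one in secret and repeats it a multiple of $n$ steps later.

\begin{definition}[Echo chain]
For integers $n,q\ge1$, the LMC $\mathcal E(n,q)$ has the $4n+4$ states $(a,\bot)$, $(a,b,j)$ and $(a,\mathsf{coin})$, where $a,b\in\{\pm1\}$ and $1\le j\le n$. The label is $a$. With $a'$ a fresh fair sign, the transitions are
\begin{align*}
(a,\bot)&\to(a',a',n)\text{ with probability }\tfrac1{nq},\text{ and otherwise }(a',\bot);\\
(a,b,j)&\to(a',b,j-1)\text{ for }j\ge2;\\
(a,b,1)&\to(b,\bot)\text{ with probability }\tfrac1q,\text{ and otherwise }(a',b,n);\\
(a,\mathsf{coin})&\to(a',\mathsf{coin}).
\end{align*}
We compare $s_1=(1,\bot)$ with $s_2=(1,\mathsf{coin})$.
\end{definition}

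Let $P$ and $Q$ be the laws of the labels $w_1,\dots,w_k$ at times $1,\dots,k$, starting from $s_1$ and $s_2$. Thus $Q$ is uniform. An \emph{echo} is a pair of times $\{t,t'\}$ such that a sign is stored at $t$ and repeated at $t'\le k$. Let $H$ be the set of echoes and $N=|H|$. Different echoes span disjoint time intervals. Given $H$, the word is uniform subject to $w_t=w_{t'}$ for all $\{t,t'\}\in H$. The following estimates are proved in Appendix~\ref{app:echo}.

\begin{lemma}\label{lem:echo}
In $\mathcal E(n,q)$, put $x=k/(n^2q^3)$ and $\nu=k/(2nq)$.
\begin{itemize}
\item[(a)] $\sum_wP(w)^2/Q(w)\le e^x$, and $d_k(s_1,s_2)\le\sqrt x$.
\item[(b)] If $\nu\ge1$, then $\E(N-\nu)^2\le7\nu$.
\end{itemize}
\end{lemma}

\begin{theorem}[Main result]\label{thm:lower}
For every $\delta\in(0,1)$ there are $c>0$ and $k_0$ such that the following holds. Let $n\ge1$, $k\ge\max\{k_0,n^{12}\}$ and $q=\lceil(k/(\delta n)^2)^{1/3}\rceil$. In $\mathcal E(n,q)$ we have
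\[
d_k(s_1,s_2)\le\delta,
\]
but every presentation $(t_1,t_2)$ at horizon $k$ of size at most $k^{cn}$ satisfies
\[
b_k(t_1,t_2)\ge1-\delta.
\]
In particular, if $t_1,t_2$ are $\varepsilon$-bisimilar, then $1-(1-\varepsilon)^k\ge1-\delta$.
\end{theorem}
\begin{proof}[Sketch]
Let $W$ be the sum of $w_tw_{t'}$ over nearby times that are congruent modulo $n$. Its variances under $P$ and $Q$ are almost equal, and its means differ by a small fixed fraction of a standard deviation.

To control $W$, a hidden state would have to track $n$ running sums on each of about $\log k$ time scales. With only $cn\log k$ bits it neglects some scale. We deduce that every distribution of small width and bounded relative entropy gives $W$ almost its full variance. This applies to the normalised pieces $F_0,F_1,F_2$ of Lemma~\ref{lem:split}, unless their mass is tiny.

No variance is then left to separate the means of the pieces. So if the common piece $F_0$ had mass above $\delta$, the mean of $W$ under it would be close to both $\E_PW$ and $\E_QW$, which is impossible. The full proof is in Appendix~\ref{app:lower}. \qed
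\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} give the worst-case size as $k^{\Theta(n)}$. Taking $n=1$ shows that no bound independent of the horizon exists, even for chains with eight states.

\section{Application to Proofs in Several Steps}\label{sec:multi}

Abstractions are often built in stages, and the errors are added by the triangle inequality. Sequences of games in cryptography have the same form \cite{BR06}. We allow any number of stages, and we also allow the equivalences between stages to be slightly inexact.

\begin{definition}[Bisimulation proof]
A bisimulation proof for $(s_1,s_2)$ at horizon $k$ is a sequence $t_1,t_1',\dots,t_l,t_l'$ of states of an LMC. Its size is the number of states of that LMC. Its value and defect are
\[
\beta=\sum_{i=1}^lb_k(t_i,t_i'),\qquad
\eta=d_k(s_1,t_1)+\sum_{i=1}^{l-1}d_k(t_i',t_{i+1})+d_k(t_l',s_2).
\]
\end{definition}
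The size counts the states of all intermediate models together. The proof establishes $d_k(s_1,s_2)\le\beta+\eta$. The argument for Theorem~\ref{thm:lower} no longer applies, since a stage may add mass that a later stage removes. Instead we use a linear functional that is nearly $1$ on $Q$ and nearly $-1$ on $P$. After a truncation, its modulus on any function of small width is at most slightly more than the mass of that function.

\begin{theorem}\label{thm:multi}
There is an absolute constant $C$ such that, for all $n\ge1$ and $m\ge20$, every bisimulation proof of size $K$ for the states $s_1,s_2$ of $\mathcal E(n,1)$ at horizon $k=mn$ satisfies
\[
\beta\ \ge\ 1-C\Big(\frac{\ln(mK)}m+\frac n{m^2}\Big)-\eta\,e^{20n/m}.
\]
\end{theorem}
The proof is in Appendix~\ref{app:multi}. Fix $\delta\in(0,1)$ and take $m=\lfloor\delta^2n\rfloor$. Then $d_k(s_1,s_2)\le\delta$ by Lemma~\ref{lem:echo}. Yet for some $c=c(\delta)>0$ and all large $n$, every proof of size at most $2^{cn}$ and defect at most $c$ has value at least $1-\delta$.

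\section{Case Study}\label{sec:case}

\textbf{Concrete Model. }
One might hope that very close models are easier to relate. We test this on a system that masks a secret bit. Fix an integer $h$, and let $n=4h^3$ and $m=h^3$. After the initial label $1$, the system emits $h$ segments of $mn$ signs each, and then the label $1$ forever. Each segment is a fresh run of $\mathcal E(n,1)$ from either $s_1$ or $s_2$. The choices are uniform, subject to the number of runs from $s_1$ having the parity of the secret bit.

It suffices to store the time, a parity, and a state of $\mathcal E(n,1)$. This gives an LMC with $O(h^{10})$ states and two initial states $s_{\mathrm{even}}$ and $s_{\mathrm{odd}}$.

\medskip
\noindent\textbf{True and Provable Distance. }
The secret is hidden almost perfectly, but small bisimulation proofs show almost nothing.

\begin{theorem}\label{thm:case}
For all $k$ we have $d_k(s_{\mathrm{even}},s_{\mathrm{odd}})\le2^{-h}$. For all $k\ge4h^7$, every bisimulation proof for this pair of size at most $2^h$ and defect $0$ has value at least $1-O(1/h)$.
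\end{theorem}
The proof is in Appendix~\ref{app:case}. Both bounds are uniform in $k$, so they also hold for infinite traces and the undiscounted bisimilarity distance.

\section{Other Notions of Structural Closeness}\label{sec:other}

Another common method puts both models on one state space and compares the laws of their state sequences, for instance by the chain rule for relative entropy. This can improve an error of order $k\varepsilon$ to one of order $\sqrt k\,\varepsilon$. Any bound on total variation obtained in this way is at least the total variation distance between the two laws of paths. That distance is also large.

\begin{theorem}\label{thm:paths}
In the setting of Theorem~\ref{thm:lower}, let $(S,\tau_1,L)$ and $(S,\tau_2,L)$ be LMCs. Suppose that, for $i=1,2$, a state $t\in S$ has trace distribution $P_k(s_i,\cdot)$ under $\tau_i$. If $2|S|(11k/\delta)^4\le k^{cn}$, then the two laws of the $k$-step path from $t$ have total variation distance at least $1-2\delta$.
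\end{theorem}
\begin{proof}
Call this distance $d$. Form the disjoint union of the two chains, and label both copies of each $s\in S$ by $s$. The two copies of $t$ now have trace distance $d$, and $r=2$. Theorem~\ref{thm:upper} gives a presentation of size at most $2|S|(11k/\delta)^4$ with $b_k\le d+\delta$. Replace each label $s$ by $L(s)$. This cannot increase $b_k$, and it yields a presentation of $(s_1,s_2)$. By Theorem~\ref{thm:lower}, $d+\delta\ge1-\delta$. \qed
\end{proof}

\section{Conclusions and Extensions}

Closeness of traces can always be explained by a bisimulation between suitable presentations, and we have shown that the worst-case size of this explanation is $k^{\Theta(n)}$. Two small models can therefore be nearly indistinguishable although all their presentations of subexponential size have very different hidden dynamics.

Some questions remain. We prove the sharp bound only for $k\ge n^{12}$, and have not optimised this exponent. For proofs in several steps there is a factor $\log k$ between the exponents of Theorems~\ref{thm:upper} and~\ref{thm:multi}. Finally, our results concern the size of proofs. They do not close the gap between \#P and PSPACE that \cite{K18} leaves for computing the distance.

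\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

For $g=(g^1,g^2)\in\mathbb R^S\times\mathbb R^S$, let $x_i(g)$ be the sum of the entries of $g^i$. For a label $\alpha$, let $gM_\alpha$ be $(g^1\tau,g^2\tau)$ with all entries outside $L^{-1}(\alpha)$ set to zero. Then $\sum_\alpha\|gM_\alpha\|_1\le\|g\|_1$, with equality if $g\ge0$. Write $M_w$ for the product along a word $w$.

\smallskip
\noindent\textbf{Rounding. }
Let $D=\lceil2rk/\delta\rceil$, and let $z$ be a probability vector with at most $2r$ non-zero entries. Add a single uniform number from $[0,1)$ to all partial sums of $Dz$, round down, take differences and divide by $D$. This gives a random probability vector $\tilde z$ with entries in $\frac1D\mathbb Z$ and support within that of $z$. It satisfies $\E\tilde z=z$ and $\|\tilde z-z\|_1\le2r/D\le\delta/k$.

Define a Markov chain with states $(j,\alpha_j,g_j)$, $0\le j\le k$, labelled by $\alpha_j$. Start with $\alpha_0=L(s_1)$ and $g_0=\frac12(\mathbf 1_{s_1},\mathbf 1_{s_2})$. Given $g_j$, choose $\alpha_{j+1}=\alpha$ with probability $\|g_jM_\alpha\|_1$, and let $g_{j+1}$ be the rounding of $g_jM_\alpha/\|g_jM_\alpha\|_1$. As the rounding is unbiased, induction gives
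\begin{equation}\label{eq:unbiased}
\E\big[g_j\,\mathbf 1\{\alpha_1\cdots\alpha_j=w\}\big]=g_0M_w.
\end{equation}
For each $j\ge1$ and each of the at most $n$ labels, the number of possible vectors $g_j$ is at most
\[
\binom{D+2r-1}{2r-1}\le\Big(\frac{e(D+2r-1)}{2r-1}\Big)^{2r-1}\le(11k/\delta)^{2r-1}.
\]

\noindent\textbf{The presentation. }
With $x_i=x_i(g_k)$, define the weights
\[
f_0=2\min\{x_1,x_2\},\qquad f_1=2(x_1-x_2)^+,\qquad f_2=2(x_2-x_1)^+.
\]
Let $F_i(w)=\E[f_i\mathbf 1\{\alpha_0\cdots\alpha_k=w\}]$. For $i=1,2$ we have $f_0+f_i=2x_i$, so \eqref{eq:unbiased} gives $F_0+F_i=P_k(s_i,\cdot)$. Hence $|F_1|=|F_2|=\varepsilon$, where $\varepsilon=\E|x_1-x_2|$.

Reweighting a Markov chain by a non-negative function of its last state gives, after normalisation, a Markov chain on the same time-stamped states. Take one such copy for each $f_i$ of positive mean, and make its states at time $k$ absorbing. Replace the states at time $0$ by two states $t_1,t_2$ labelled $\alpha_0$. From $t_i$, take the first step of copy $0$ with probability $1-\varepsilon$, and that of copy $i$ otherwise.

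This is a presentation, of size at most $3kn(11k/\delta)^{2r-1}+2\le n(11k/\delta)^{2r}$. The next-state distributions of $t_1$ and $t_2$ share mass $1-\varepsilon$. So $b_j(t_1,t_2)\le\varepsilon$ for all $j$, and the identity together with $(t_1,t_2)$ and $(t_2,t_1)$ is an $\varepsilon$-bisimulation.

\smallskip
\noindent\textbf{The error. }
Let $V_j(g)=\sum_{w\in\mathcal O^j}|x_1(gM_w)-x_2(gM_w)|$. This is a seminorm bounded by $\|g\|_1$, and $V_j(g)=\sum_\alpha V_{j-1}(gM_\alpha)$. Each rounding thus costs at most $\delta/k$:
\[
\E V_{k-j-1}(g_{j+1})\le\E V_{k-j}(g_j)+\delta/k.
\]
Summing over $j$ gives $\varepsilon=\E V_0(g_k)\le V_k(g_0)+\delta=d_k(s_1,s_2)+\delta$. \qed

\section{Proof of Lemma~\ref{lem:echo}}\label{app:echo}

(a) For a pair $e=\{t,t'\}$ write $w_e=w_tw_{t'}$. Then
\[
\frac{P(w)}{Q(w)}=\E\prod_{e\in H}(1+w_e)=\sum_A\mathbb P[A\subseteq H]\prod_{e\in A}w_e.
\]
A set $A$ that contributes consists of pairs spanning disjoint intervals, so it is determined by the union of its pairs. The monomials in the sum are therefore distinct, and orthonormal under $Q$. By the Markov property, $\mathbb P[A\subseteq H]$ is at most the product over $\{t,t+jn\}\in A$ of $p_j=(nq^2)^{-1}(1-1/q)^{j-1}$. Each time $t$ starts at most one pair of $A$, and $\sum_jp_j^2\le1/(n^2q^3)$. Hence
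\[
\sum_w\frac{P(w)^2}{Q(w)}=\sum_A\mathbb P[A\subseteq H]^2\le\Big(1+\frac1{n^2q^3}\Big)^k\le e^x.
\]
By Cauchy--Schwarz, $d_k\le\frac12\sqrt{e^x-1}$, which is at most $\sqrt x$ for $x\le1$. For $x>1$ the bound is trivial.

\smallskip
(b) Let $T_i$ be the time of the $i$-th repetition in the infinite run, and $T_0=0$. The increments of $T_i$ are independent copies of $Y=G+nG'$, where $G,G'$ are independent geometric variables on $\{1,2,\dots\}$ with means $nq$ and $q$. So $\E Y=2nq$, $\Var Y\le2(nq)^2$ and $\E Y^2\le6(nq)^2$.

Whatever the state at time $k$, the overshoot $O=T_{N+1}-k$ is stochastically dominated by $Y$. Thus $\E O\le2nq$ and $\E(O-2nq)^2\le10(nq)^2$. Wald's two identities, for the bounded stopping time $N+1$, give $\E(N+1)\le\nu+1\le2\nu$ and
\[
\E\big(T_{N+1}-2nq(N+1)\big)^2=\Var Y\cdot\E(N+1)\le4(nq)^2\nu.
\]
Finally, $2nq(N-\nu)=\big(2nq(N+1)-T_{N+1}\big)+(O-2nq)$. So the $L^2$ norm of $N-\nu$ is at most $\sqrt\nu+\sqrt{10}/2\le\sqrt{7\nu}$. \qed

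\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Cut a word of $nRm$ signs into $T=Rm$ consecutive \emph{laps} $\xi_1,\dots,\xi_T\in\{\pm1\}^n$. Group the laps into $m$ \emph{rounds} of $R$ consecutive laps, and define
\[
W=\sum_{\substack{j<j'\\\text{in the same round}}}\langle\xi_j,\xi_{j'}\rangle,\qquad\sigma^2=\frac{mnR^2}2.
\]
Under the uniform law $Q$, the statistic $W$ is a sum of at most $\sigma^2$ distinct monomials $w_tw_{t'}$. So $\E_QW=0$ and $\Var_QW\le\sigma^2$. The key lemma says that small width cannot reduce this variance appreciably. We write $\KL$ for relative entropy, $\mathsf H$ for entropy and $\mathsf I$ for mutual information, all with natural logarithms.

\begin{lemma}\label{lem:var}
For all $\theta\in(0,1)$ and $\kappa>0$ there are $c_1>0$ and $R_0$ such that the following holds. Let $m\ge R\ge\max\{R_0,n^3\}$. If $\mu$ is a probability distribution of width $K\le R^{c_1n}$ with $\KL(\mu\|Q)\le\kappa$, then $\Var_\mu W\ge(1-\theta)\sigma^2$.
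\end{lemma}
\begin{proof}
Fix an integer $g\ge35/\theta$, and put $\gamma=1/g$ and $c_1=\gamma/(48\ln g)$. We use the scales $\ell_i=g^i$ for $0\le i\le I=\lfloor\ln R/(6\ln g)\rfloor$, so that $\ell_I\le R^{1/6}$. Throughout, $R$ is large in terms of $\theta$ and $\kappa$. Note that $T\ge R^2$.

\smallskip
\noindent\emph{Hidden states. }
Expanding the matrix product that defines $\mu$ gives a joint law of the word and the matrix indices. Let $Z_y$ be the index after lap $y$, for $0\le y\le T$. It takes at most $K$ values. Given $Z_y$, everything before it is independent of everything after it. More generally, given the hidden states at several cuts, the pieces between the cuts are independent, and the law of each depends only on the states at its two ends. For $y>T$, let the $\xi_y$ be uniform and independent of everything else, and let $Z_y$ be constant.

For a finite set $J$ of laps, put $X_J=\sum_{j\in J}\xi_j$. For a random variable $Y$, put
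\[
\Delta(J\mid Y)=n|J|\ln2-\mathsf H\big((\xi_j)_{j\in J}\mid Y\big).
\]
This is the expected relative entropy of the conditional law of these laps from the uniform law. It is non-negative, and superadditive over disjoint sets $J$. Without conditioning, $\Delta(J)\le\kappa$ for every $J$.

Let $\avg_y$ denote the average over $0\le y<T$. Splitting by the residue of $y$ modulo $\ell$ gives
\begin{equation}\label{eq:window}
\avg_y\Delta\big((y,y+\ell]\big)\le\ell\kappa/T.
\end{equation}
The squared Euclidean norm $\|X_{(y,y+\ell]}\|^2$ lies in $[0,n\ell^2]$ and has mean $n\ell$ under the uniform law. By \eqref{eq:window} and the inequalities of Pinsker and Jensen, for $\ell\le\ell_I$,
\begin{equation}\label{eq:moment}
\avg_y\big|\E\|X_{(y,y+\ell]}\|^2-n\ell\big|\le n\ell^2\sqrt{\ell\kappa/(2T)}\le\gamma n\ell.
\end{equation}
Both estimates remain valid if all windows are shifted right by the same amount.

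\smallskip
\noindent\emph{Step 1: some scale is neglected. }
Let $J_{i,y}=(y+\ell_{i-1},\,y+\ell_i-\ell_{i-1}]$, for $1\le i\le I$, be the window $(y,y+\ell_i]$ without its two margins. We have
\[
\Delta(J_{i,y}\mid Z_y,Z_{y+\ell_i})=\Delta(J_{i,y}\mid Z_y)+\mathsf I\big((\xi_j)_{j\in J_{i,y}};Z_{y+\ell_i}\mid Z_y\big).
\]
For fixed $y$, the sets $J_{i,y}$ are disjoint subsets of $(y,y+\ell_I]$. So the first terms sum over $i$ to at most
\[
\Delta\big((y,y+\ell_I]\mid Z_y\big)\le\Delta\big((y,y+\ell_I]\big)+\ln K.
\]
For the second term put $z=y+\ell_i$. The term vanishes if $z>T$. Otherwise, by the Markov property at $z-\ell_{i-1}$, it is at most
\[
\mathsf I(Z_{z-\ell_{i-1}};Z_z\mid Z_{z-\ell_i})=\mathsf I(Z_{z-\ell_{i-1}};Z_z)-\mathsf I(Z_{z-\ell_i};Z_z).
\]
For each fixed $z\in\{1,\dots,T\}$, the sum of these differences over all $i$ with $\ell_i\le z$ telescopes to at most $\ln K$. Together with \eqref{eq:window}, this gives
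\[
\sum_{i=1}^I\avg_y\Delta(J_{i,y}\mid Z_y,Z_{y+\ell_i})\le2\ln K+1.
\]
Since $I\ge\ln R/(12\ln g)$ and $\ln K\le c_1n\ln R$, the right side is at most $I\gamma n$. Fix a scale $i$ whose term is at most $\gamma n$, and write $\ell=\ell_i$.

\smallskip
\noindent\emph{Step 2: at this scale the sums remain random. }
For any law $\mu'$ on the laps in $J$ and any $v\in\mathbb R^n$, the variational formula for relative entropy gives
\[
\langle v,\E_{\mu'}X_J\rangle\le\KL(\mu'\|Q)+\ln\E_Qe^{\langle v,X_J\rangle}\le\KL(\mu'\|Q)+|J|\,\|v\|^2/2.
\]
Optimising over $v$ yields $\|\E_{\mu'}X_J\|^2\le2|J|\,\KL(\mu'\|Q)$. Apply this to the conditional law of $J_{i,y}$. For the two margins, each of length $\gamma\ell$, use Jensen's inequality and \eqref{eq:moment}. We obtain
\[
\avg_y\E\big\|\E[X_{(y,y+\ell]}\mid Z_y,Z_{y+\ell}]\big\|^2\le3\big(2\gamma n\ell+2(1+\gamma)\gamma n\ell\big)\le15\gamma n\ell.
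\]
Let $\Sigma_y$ be the covariance matrix of $X_{(y,y+\ell]}$ given $(Z_y,Z_{y+\ell})$. Using \eqref{eq:moment} once more,
\begin{equation}\label{eq:trace}
\avg_y\E\tr\Sigma_y\ge(1-16\gamma)n\ell,\qquad\text{and always}\quad\tr\Sigma_y\le n\ell^2.
\end{equation}

\noindent\emph{Step 3: the variance of $W$. }
Fix an offset $o\in\{0,\dots,\ell-1\}$. Cut at the boundaries of the rounds and at all $y\equiv o\pmod\ell$, and condition on the hidden states at the cuts. The pieces are now independent.

Write $\bar X_B$ for the sum of the laps in a piece $B$, minus its conditional mean. Then $W$ is a sum of functions of single pieces and of the terms $\langle\bar X_B,\bar X_{B'}\rangle$, one for each pair of distinct pieces in the same round. By independence, each of the latter terms is uncorrelated with all the other terms. Its variance is the trace of the product of the two covariance matrices.

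Keep only the pieces $(y,y+\ell]$ with $y\equiv o\pmod\ell$. In a given round, let $\Theta$ be the sum of $\tr\Sigma_y$ over these pieces. The round contributes to the conditional variance at least
\[
\sum_{y<y'}\tr(\Sigma_y\Sigma_{y'})=\frac12\Big(\tr\Big[\Big(\sum_y\Sigma_y\Big)^2\Big]-\sum_y\tr\big[\Sigma_y^2\big]\Big)\ge\frac12\Big(\frac{\Theta^2}n-Rn^2\ell^3\Big).
\]
Here we used $(\tr A)^2/n\le\tr[A^2]\le(\tr A)^2$ for positive semidefinite $n\times n$ matrices $A$, and that a round has at most $R/\ell$ such pieces.

At most $m\ell$ of the $T$ windows $(y,y+\ell]$ fail to lie within a round. By \eqref{eq:trace}, the mean of $\Theta$ over offsets, rounds and hidden states is therefore at least
\[
\frac{T(1-16\gamma)n\ell-m\ell\cdot n\ell^2}{m\ell}=(1-16\gamma)nR-n\ell^2\ge(1-17\gamma)nR.
\]
For each offset, $\Var_\mu W$ is at least the expected conditional variance. Averaging over offsets and using Jensen's inequality,
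\[
\Var_\mu W\ge\frac m2\big((1-17\gamma)^2nR^2-Rn^2\ell^3\big)\ge(1-35\gamma)\sigma^2,
\]
because $n\ell^3\le R^{1/3}R^{1/2}\le\gamma R$. \qed
\end{proof}

\noindent\textbf{Main Proof. }
Lemma~\ref{lem:echo}(a) and the choice of $q$ give $d_k(s_1,s_2)\le\delta$. The last claim of the theorem follows from the bound on $b_k$ and Lemma~\ref{lem:eps}. To prove that bound, set
\[
a=\lceil4+7/\sqrt\delta\,\rceil,\quad\theta=\frac{\delta^2}{4a^3},\quad\kappa=\ln\frac e{\theta^2},\quad R=aq,\quad m=\Big\lfloor\frac k{nR}\Big\rfloor.
\]
Take $c_1$ from Lemma~\ref{lem:var}, and let $c=c_1/10$.

Since $k\ge n^{12}$, we have $q\ge k^{5/18}\ge n^3$. For large $k_0$ we also have $k\ge\delta^2n^2q^3/2$, and hence $m\ge\delta^2nq^2/(4a)$. It follows that
\begin{equation}\label{eq:params}
2\theta\sigma^2=\theta a^2mnq^2\le m^2.
\end{equation}
It also follows that $R$ and $m/R$ tend to infinity with $k_0$, uniformly in $n$. From now on we keep only the first $nRm$ signs.

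\smallskip
\noindent\emph{Moments of $W$ under $P$. }
Let $N'$ be the number of echoes that lie within a round. At most one echo crosses each boundary between rounds, so $N-m\le N'\le N$. Lemma~\ref{lem:echo}(b) applies with $\nu=am/2$, and $7\nu\le m^2$ for large $m$. So $N'-\nu$ has $L^2$ norm at most $2m$.

Condition on $H$. There is one independent sign for each echo and one for each remaining position. Exactly $N'$ monomials of $W$ become the constant $1$, and every other one becomes a product of two distinct independent signs. Thus $\E[W\mid H]=N'$. Each product arises from at most four monomials, and from only one if neither sign belongs to an echo. At most $2NR$ monomials involve a position in an echo. Hence $\Var(W\mid H)\le\sigma^2+6NR$. Also $6R\,\E N\le6R(a/2+1)m\le m^2$ for large $k_0$. We conclude that
\begin{equation}\label{eq:P}
\E_PW\ge(a/2-2)m,\qquad\Var_PW\le\sigma^2+5m^2.
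\end{equation}

\noindent\emph{The common piece is small. }
Take a presentation of size at most $k^{cn}$. Lemma~\ref{lem:split} gives $P=F_0+F_1$ and $Q=F_0+F_2$, where $p=|F_0|=1-b_k(t_1,t_2)$. The pieces have width at most $2k^{2cn}$, which is at most $R^{c_1n}$ for large $k_0$ because $R\ge k^{5/18}$. Suppose that $p>\delta$.

Let $\mu_i=F_i/|F_i|$ whenever $|F_i|>0$. Each $F_i$ is bounded pointwise by $P$ or by $Q$. If $|F_i|\ge\theta$, Jensen's inequality and Lemma~\ref{lem:echo}(a) therefore give
\[
\KL(\mu_i\|Q)\le\ln\sum_w\mu_i(w)^2/Q(w)\le\kappa,
\]
and so $\Var_{\mu_i}W\ge(1-\theta)\sigma^2$ by Lemma~\ref{lem:var}. A piece of mass below $\theta$ still has non-negative variance. By the law of total variance,
\[
\Var_PW\ge(1-2\theta)\sigma^2+p\,(\E_{\mu_0}W-\E_PW)^2,
\]
and the same holds for $Q$. With \eqref{eq:params} and \eqref{eq:P}, this yields
\[
p\,(\E_{\mu_0}W-\E_PW)^2\le6m^2,\qquad p\,(\E_{\mu_0}W)^2\le m^2.
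\]
Hence $\sqrt p\,(a/2-2)m\le(1+\sqrt6)m<\frac72m$. So $\sqrt p<7/(a-4)\le\sqrt\delta$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

Norms of functions on $\{\pm1\}^n$ are taken with respect to the uniform probability measure. We use the following published result.

\begin{theorem}[Beckner \cite{B75}]\label{thm:beckner}
Let $0<\rho<1$, $p=1+\rho^2$ and $1/p+1/p'=1$. For $g:\{\pm1\}^n\to\mathbb C$ define
\[
(\mathcal Tg)(y)=\E_x\Big[g(x)\prod_{i=1}^n(1+\mathrm i\rho\,x_iy_i)\Big],
\]
where $\mathrm i=\sqrt{-1}$ and $x$ is uniform. Then $\|\mathcal Tg\|_{p'}\le\|g\|_p$.
\end{theorem}

Consider words of $T$ laps $\xi_1,\dots,\xi_T\in\{\pm1\}^n$, and a set $J\subseteq\{1,\dots,T-1\}$. Define
\[
\varphi(w)=\prod_{j\in J}\prod_{i=1}^n(1+\mathrm i\rho\,\xi_{j,i}\,\xi_{j+1,i}),\qquad\Lambda(F)=\sum_wF(w)\varphi(w).
\]
Note that $|\varphi|\le\Phi$, where $\Phi=e^{\rho^2nT/2}$.

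\begin{lemma}\label{lem:witness}
Let $P',Q'$ be distributions under which each single lap is uniform. Suppose that $P'-Q'=A-B+E$, where $A$ and $B$ have width $K$ and $\sum_w|E(w)|\le2\eta$. Then for all $\lambda\ge1$,
\[
|\Lambda(P')-\Lambda(Q')|\le\lambda^{2\rho^2T}(|A|+|B|)+\Phi\Big(\frac{4TK^2}\lambda+2\eta\Big).
\]
\end{lemma}
\begin{proof}
Let $p_*=p/(2-p)$. Then $p_*\ge p$, $1/p=1/p_*+1/p'$ and $1-1/p_*\le2\rho^2$. We claim that, for any functions $f_1,\dots,f_T$ and independent uniform laps,
\begin{equation}\label{eq:chain}
\Big|\E\Big[\varphi\prod_jf_j(\xi_j)\Big]\Big|\le\prod_j\|f_j\|_{p_*}.
\end{equation}
Put $g_1=f_1$. Put $g_{j+1}=f_{j+1}\cdot\mathcal Tg_j$ if $j\in J$, and $g_{j+1}=f_{j+1}\cdot\E g_j$ otherwise. The left side of \eqref{eq:chain} is $|\E g_T|$. H\"older's inequality and Theorem~\ref{thm:beckner} give $\|g_{j+1}\|_p\le\|f_{j+1}\|_{p_*}\|g_j\|_p$, which proves the claim.

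Expand $A$ and $B$ over the matrix indices between laps. Each becomes a non-negative combination of products $\prod_jf_j(\xi_j)$. For each $j$, the factor $f_j$ comes from a list of at most $2K^2$ non-negative functions. Let $\Gamma_j\subseteq\{\pm1\}^n$ be the set on which every $f$ in the $j$-th list satisfies $f\le\lambda\,\E f$, and let $\Gamma=\prod_j\Gamma_j$. For each such $f$,
\[
\|f\mathbf 1_{\Gamma_j}\|_{p_*}\le(\lambda\,\E f)^{1-1/p_*}(\E f)^{1/p_*}\le\lambda^{2\rho^2}\E f.
\]
Applying \eqref{eq:chain} to each product gives $|\Lambda(A\mathbf 1_\Gamma)|\le\lambda^{2\rho^2T}|A|$, and likewise for $B$. Clearly $|\Lambda(E\mathbf 1_\Gamma)|\le2\eta\Phi$.

By Markov's inequality, a uniform lap falls outside $\Gamma_j$ with probability at most $2K^2/\lambda$. So the complement of $\Gamma$ has mass at most $2TK^2/\lambda$ under each of $P'$ and $Q'$. It contributes at most $4TK^2\Phi/\lambda$ to $|\Lambda(P'-Q')|$. \qed
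\end{proof}

\noindent\textbf{Main Proof. }
Take $T=m$, $J=\{1,\dots,m-1\}$ and $\rho=2\pi/m$. Then $\Phi\le e^{20n/m}$ and
\[
\varphi(w)=\prod_{t=1}^{k-n}(1+\mathrm i\rho\,w_tw_{t+n}).
\]
In $\mathcal E(n,1)$ every echo has the form $\{t,t+n\}$. No echo lies within a lap, so each lap is uniform under $P$.

The pairs $\{t,t+n\}$ form a forest, so different sets of them give different monomials. Hence $\Lambda(Q)=1$. For the same reason, given $H$, the monomial of a set of pairs has mean $1$ if the set is contained in $H$, and mean $0$ otherwise. Hence
\[
\Lambda(P)=\E(1+\mathrm i\rho)^N.
\]
Since $N\le m$, $m\ge20$ and $|1+\mathrm i\rho-e^{\mathrm i\rho}|\le\rho^2/2$,
\[
\big|(1+\mathrm i\rho)^N-e^{\mathrm i\rho N}\big|\le\tfrac12m\rho^2e^{m\rho^2/2}\le55/m.
\]
As $\rho m/2=\pi$, Lemma~\ref{lem:echo}(b) with $\nu=m/2$ gives
\[
\E\cos(\rho N)\le-1+\tfrac12\rho^2\,\E(N-m/2)^2\le-1+70/m.
\]
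Therefore
\begin{equation}\label{eq:signal}
|\Lambda(P)-\Lambda(Q)|\ge2-125/m.
\end{equation}

Now take a bisimulation proof of size $K$, value $\beta$ and defect $\eta$. Apply Lemma~\ref{lem:split} to each pair $(t_i,t_i')$. Let $A$ be the sum of the functions $F_1$, and $B$ the sum of the functions $F_2$. Only the initial vectors vary with $i$, so $A$ and $B$ have width $K'=2K^2$. Both have mass $\beta$. Telescoping gives $P-Q=A-B+E$ with $\sum_w|E(w)|\le2\eta$. We restrict this identity to traces over $\{\pm1\}$ with initial label $1$, which can only reduce the masses.

Lemma~\ref{lem:witness} with $\lambda=m^2K'^2\Phi$, together with \eqref{eq:signal}, gives
\[
2-125/m\le2\beta\,\lambda^{8\pi^2/m}+4/m+2\eta\Phi.
\]
Since $\beta\ge0$ and $e^{-z}\ge1-z$, it follows that
\[
\beta\ge1-\frac{65}m-\eta\Phi-\frac{8\pi^2}m\ln\lambda.
\]
Finally $\ln\lambda\le2\ln(2mK^2)+20n/m$, which proves the theorem. \qed

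\section{Proof of Theorem~\ref{thm:case}}\label{app:case}

Let $P,Q$ be the two laws of a segment. By Lemma~\ref{lem:echo}(a), their total variation distance $d$ is at most $\sqrt{m/n}=1/2$. The laws of the $hmn=4h^7$ emitted signs satisfy
\begin{equation}\label{eq:xor}
P_{\mathrm{even}}-P_{\mathrm{odd}}=2^{1-h}(Q-P)^{\otimes h}.
\end{equation}
Their distance is thus $d^h\le2^{-h}$. All other labels are constant, so this bounds $d_k$ for every $k$.

For the second claim we may assume that $h\ge4$. We may also assume $k=4h^7$, since $b_k$ and $d_k$ are non-decreasing in $k$. Take $T=hm=h^4$ and $\rho=2\pi/m$. Let $J$ consist of the $j$ for which laps $j$ and $j+1$ lie in the same segment. Then $\varphi$ factorises over the segments, and \eqref{eq:signal} and \eqref{eq:xor} give
\[
|\Lambda(P_{\mathrm{even}})-\Lambda(P_{\mathrm{odd}})|\ge2(1-63/m)^h\ge2-126/h^2.
\]
Each lap is uniform under both laws, and $\Phi=e^{8\pi^2h}$.

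As in Appendix~\ref{app:multi}, a proof of size at most $2^h$, value $\beta$ and defect $0$ gives $P_{\mathrm{even}}-P_{\mathrm{odd}}=A-B$. Here $A$ and $B$ have mass at most $\beta$ and width $K'=2^{2h+1}$. Apply Lemma~\ref{lem:witness} with $\lambda=hTK'^2\Phi$. Then $\ln\lambda=O(h)$ and $2\rho^2T=8\pi^2/h^2$, so
\[
2-126/h^2\le2\beta\,e^{O(1/h)}+4/h.
\]
Hence $\beta\ge1-O(1/h)$. \qed

\end{document}
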